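\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Stable and passive partial differential equations with constant
coefficients are dissipative Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the linear partial differential equations with constant
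coefficients on $\R^d$ that can be written as dissipative Hamiltonian
differential-algebraic equations of first order. An evolution system of any
order has such a representation, with a Hamiltonian equivalent to the squared
$L^2$ norm, if and only if it generates a bounded semigroup. A system with
inputs and outputs has a port-Hamiltonian representation of this kind if and
only if it is passive. In particular, passivity implies the existence of a
nonnegative local storage function. Finally, every exponentially stable system
of first order becomes symmetric hyperbolic with positive definite damping
when finitely many differential expressions are taken as new unknowns. No
assumptions on multiplicities or ellipticity are made. The proofs include
versions of the Kreiss matrix theorem and of the positive real lemma in which
the energy matrix is a rational function of the frequency.
\end{abstract}

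\section{Introduction}

We ask which systems of linear partial differential equations (PDEs)
\begin{equation}\label{eq:pde}
 \partial_t u=P(D)u,\qquad D=-i\nabla,\qquad u(t,\zeta)\in\C^n,\quad
 \zeta\in\R^d,
\end{equation}
are dissipative Hamiltonian. Here $P$ is an arbitrary matrix polynomial. The
form that we want to reach, by adding finitely many unknown fields, is
\begin{equation}\label{eq:dae}
 \cE\dot x=\cA x,\qquad
 \cE=\begin{bmatrix}I&0\\0&0\end{bmatrix},\qquad
 \cA=\sum_{j=1}^dA_j\frac{\partial}{\partial\zeta_j}+J-R,\qquad
 x=\begin{bmatrix}x_1\\x_2\end{bmatrix},
\end{equation}
with constant matrices $A_j=A_j^*$, $J=-J^*$ and $R=R^*\ge0$. We call
\eqref{eq:dae} a \emph{first order adHDAE}, where adHDAE stands for abstract
dissipative Hamiltonian differential-algebraic equation. The rows without time
derivative are its \emph{closure relations}. Its Hamiltonian is
$\mathcal H(x)=\|x_1\|_{L^2}^2$, and smooth solutions obey the pointwise
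balance
\begin{equation}\label{eq:balance}
 \partial_t|x_1|^2-\sum_j\partial_{\zeta_j}(x^*A_jx)+2x^*Rx=0 .
\end{equation}

Mehrmann and Zwart \cite{MZ} developed the solution theory of adHDAEs.
Continuing \cite{ZLM}, they obtained the heat, Schr\"odinger and beam equations
from wave equations and closure relations, and on the basis of these and other
examples they proposed that adHDAEs are everywhere. In all these examples a
dissipated energy is known from the outset. For a general system this is not
so.

\begin{example}\label{ex:intro}
The heat equation takes the form \eqref{eq:dae} when it is written as
$\dot x_1=\operatorname{div}x_2$, $0=\nabla x_1-x_2$. Compare this with the
cross-diffusion system in the plane that has the symbol
\[
 P(\xi)=\begin{bmatrix}-|\xi|^2&5\xi_1^2\\-5\xi_2^2&-|\xi|^2\end{bmatrix}.
\]
The eigenvalues are $-|\xi|^2\pm5i\xi_1\xi_2$, so by homogeneity and
compactness of the unit circle the semigroup is bounded. However, no energy
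$\int u^*Qu$ with a constant matrix $Q>0$ decreases along all solutions.
Otherwise $e^{P(1,0)}e^{P(0,1)}$ would be a contraction for the norm defined by
$Q$, whereas its trace is $-23e^{-2}<-2$.
\end{example}

We show that for constant coefficients on $\R^d$ the thesis of \cite{MZ} is a
theorem, and that the evident necessary conditions are the only ones.
\begin{itemize}
\item System \eqref{eq:pde} generates a bounded semigroup on $L^2$ if and only
if it is represented by a first order adHDAE with $\mathcal H(x)$ equivalent to
$\|u\|^2_{L^2}$ (Theorem~\ref{thm:stable}). After the rescaling
$u\mapsto e^{-\omega t}u$ this covers every Cauchy problem \eqref{eq:pde} that
is well-posed in $L^2$.
\item A PDE with inputs and outputs is passive if and only if its transfer
function is that of \eqref{eq:dae} with collocated ports
(Theorem~\ref{thm:passive}).
\item If \eqref{eq:pde} is of first order and exponentially stable, then no
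closure relations are needed. There are scalar differential operators $m_k(D)$
such that the fields $m_k(D)u$ satisfy a symmetric hyperbolic system with
$R>0$ (Theorem~\ref{thm:hyp}).
\end{itemize}

For abstract semigroups the representation problem was recently studied by
Mehrmann and Reis \cite{MR}. They factor the generator of every exponentially
stable semigroup into a dissipative operator and a bounded energy operator. In
that generality the energy cannot always be coercive, and the factors need not
be differential operators. For \eqref{eq:pde}, the Kreiss matrix theorem
\cite{Kreiss} yields a coercive energy $\int\hat u^*Q(\xi)\hat u\,d\xi$. This
symmetrizer is constructed separately for each $\xi$, and even for first order
systems there may be no continuous homogeneous one \cite{Met}. To obtain a
differential equation one needs a \emph{rational} symmetrizer. Strict matrix
inequalities over a compact parameter set have polynomial solutions
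\cite{Bliman}, but here the parameter is unbounded and the inequality need not
be strict. Theorem~\ref{thm:kreiss} gives one explicit rational formula that
works for all Hurwitz matrices of a given size.

For open systems the closest result is that of Pillai and Willems \cite{PW}.
Using Hilbert's 17th problem, they derived a local balance law from the
nonnegativity of the supply integrated over all of space and time. Their
storage function has no sign. For ordinary differential equations a nonnegative
storage function exists exactly when the supply integrated over the past is
nonnegative \cite{WT}. We prove the analogue for PDEs for the supply rate
$\re u^*y$, and we show that it fails for general supply rates.

It has been known since \cite{Lax} that hyperbolic systems need not be
symmetrizable by a constant matrix. Kummer \cite{Kummer} showed that a strictly
hyperbolic polynomial divides the characteristic polynomial of a symmetric
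hyperbolic system, and Kummer and Netzer \cite{KN} achieved this without
changing the hyperbolicity cone. Theorem~\ref{thm:hyp} concerns the system
itself, with its lower order terms, its $L^2$ norm and its decay rate, and it
allows arbitrary multiplicities.

Section~\ref{sec:setup} converts rational energies into first order adHDAEs.
The three representation theorems are proved in
Sections~\ref{sec:stable}, \ref{sec:passive} and~\ref{sec:hyp}.
Section~\ref{sec:appl} contains applications and examples that mark the limits
of the results. Two classical tools are stated in the appendix.

\section{First order adHDAEs with a prescribed energy}\label{sec:setup}

Let $\F=\C(\xi_1,\dots,\xi_d)$, and let $\F_0\subset\F$ be the ring of
quotients whose denominator has no zero in $\R^d$. A property holds for
\emph{generic} $\xi$ if it holds outside the zero set of a nonzero polynomial.
Adjoints of matrices over $\F$, and inequalities between them, refer to generic
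real $\xi$. A matrix $N$ is \emph{dissipative} if $N+N^*\le0$.

The symbol of $\cA$ is $\cA(\xi)=i\sum_j\xi_jA_j+J-R$. We call \eqref{eq:dae}
\emph{regular} if $\det(s\cE-\cA(\xi))$ is not the zero polynomial. A
\emph{solution} of \eqref{eq:pde} or \eqref{eq:dae} is understood to lie in
$C^1([0,\infty);H^\infty)$, where $H^\infty$ is the intersection of the Sobolev
spaces $H^k(\R^d)$. The unitary Fourier transform in $\zeta$ is denoted by a
hat. The first lemma is well known.

\begin{lemma}\label{lem:sos}
A matrix $Q\ge0$ over $\F$ has a factorization $Q=V^*V$ with a rectangular
matrix $V$ over $\F$. If $Q$ has entries in $\F_0$ and is positive definite on
all of $\R^d$, then $V$ can be chosen over $\F_0$.
\end{lemma}
\begin{proof}
Diagonalize $Q$ by a congruence over $\F$. The diagonal entries are sums of
squares by Artin's theorem \cite[Theorem~6.1.1]{BCR}. In the second case the
leading principal minors are units of $\F_0$, so the congruence can be taken
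over $\F_0$. A polynomial $f>0$ satisfies $\sigma f=1+\sigma'$ with sums of
squares $\sigma,\sigma'$ \cite[Corollary~4.4.3]{BCR}. Then $\sigma>0$, and
$f=\sigma(1+\sigma')/\sigma^2$ is a sum of squares in $\F_0$.
\end{proof}

The next lemma reduces the representation problem to a matrix inequality
over $\F$. Its last step is the usual symmetric linearization of a matrix
polynomial, compare \cite{HMV}.

\begin{lemma}\label{lem:lin}
Consider $Q,N\in\F^{n\times n}$ with $Q\ge0$ and $N$ dissipative. There are a
first order adHDAE, a group $v=Cx$ of $n$ of its variables, and a real
polynomial $q\ne0$ with the following properties.
\begin{itemize}
\item[a)] We have $\det(s\cE-\cA(\xi))=\pm q^{2n}\det(sQ-N)$. If this is not
identically zero, then $C(s\cE-\cA(\xi))^{-1}C^*=(sQ-N)^{-1}$.
\item[b)] Every solution $x$ is determined by $v$ and satisfies
$Q\partial_t\hat v=N\hat v$ and $|\hat x_1|^2=\hat v^*Q\hat v$. If
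$w\in C^2([0,\infty);H^\infty)$ satisfies $Q\partial_t\hat w=N\hat w$, then
there is a solution with $v=q(D)w$.
\item[c)] If $Q$ and $N$ have entries in $\F_0$, and $Q>0$ and $N+N^*<0$ on all
of $\R^d$, then $q$ has no real zeros.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sos} there are a real polynomial $q\ne0$, without real zeros
in case c), and polynomial matrices $W$, $L$ and $S=-S^*$ such that
$q^2Q=W^*W$ and $q^2N=S-L^*L$. Consider the system, written in terms of
symbols,
\begin{equation}\label{eq:big}
\begin{bmatrix}\dot x_1\\0\\0\\0\\0\\0\end{bmatrix}=
\begin{bmatrix}
0&I&0&0&0&0\\
-I&0&0&W&0&0\\
0&0&-I&L&0&0\\
0&-W^*&-L^*&S&-qI&0\\
0&0&0&qI&0&-I\\
0&0&0&0&I&0
\end{bmatrix}
\begin{bmatrix}x_1\\g\\e\\w\\f\\v\end{bmatrix}.
\end{equation}
The first five rows give successively
\[
 qw=v,\quad x_1=Ww,\quad g=\dot x_1,\quad e=Lw,\quad qf=q^2(Nw-Q\dot w),
\]
so that $f=Nv-Q\dot v$. The last row is $f=0$. This proves b) for
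\eqref{eq:big}. If $\partial_t$ is replaced by $s$, the same elimination shows
that the leading five by five block of the pencil has determinant
$\pm q^{2n}$ and Schur complement $sQ-N$. This proves a) for \eqref{eq:big}.

It remains to lower the order. The matrix in \eqref{eq:big} is a skew-Hermitian
polynomial matrix $\Sigma$ minus a constant nonnegative matrix. Denote the
vector of unknowns by $z$. Introduce variables $z_\alpha$ for
$|\alpha|\le\deg\Sigma$ through $z_0=z$ and $z_\alpha=\xi_jz_{\alpha-e_j}$,
with one choice of $j$ for each $\alpha\ne0$. This gives
$\frac12\Sigma=KT^{-1}B$, where $K$ and $B$ are constant and $T$ is affine in
$\xi$ and unit lower triangular. The matrix
\[
 \begin{bmatrix}0&K&B^*\\-K^*&0&-T^*\\-B&T&0\end{bmatrix}
\]
is affine and skew-Hermitian, so it has the form $i\sum_j\xi_jA_j+J$. Its lower
right two by two block has determinant $\pm1$ and Schur complement
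$KT^{-1}B-(KT^{-1}B)^*=\Sigma$. Substituting this matrix for $\Sigma$ adds only
algebraic variables that are differential expressions in $z$. Hence a) and b)
persist.
\end{proof}

\section{Representation of stable systems}\label{sec:stable}

We call \eqref{eq:pde}, or $P$, \emph{stable} if $\|e^{tP(\xi)}\|\le M$ for
some $M$ and all $t\ge0$, $\xi\in\R^d$. This says that $P(D)$ generates a
bounded semigroup on $L^2$. We call $P$ \emph{exponentially stable} if
$P+\varepsilon I$ is stable for some $\varepsilon>0$.

\subsection{A rational Kreiss symmetrizer}

In this subsection $P\in\C^{n\times n}$ is a single Hurwitz matrix, that is,
its eigenvalues have negative real parts. Let $p$ be its characteristic
polynomial, and let $\mathsf T_p$ be the operator $d/dt$ on the $n$-dimensional
Hilbert space
\[
 \mathcal V_p=\{f\in L^2(0,\infty)\mid p(d/dt)f=0\}.
\]
This is the model operator of interpolation theory, see \cite{Sarason}. Its
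minimal polynomial is $p$, so the Gram matrix
$\Gamma=[\tr(\mathsf T_p^{*k}\mathsf T_p^l)]_{k,l=0}^{n-1}$ is positive
definite. We define
\begin{equation}\label{eq:Q}
 \mathsf Q(P)=\sum_{k,l=0}^{n-1}(\Gamma^{-1})_{lk}\,P^{*k}P^l .
\end{equation}

\begin{theorem}\label{thm:kreiss}
The matrix $\mathsf Q(P)$ is a rational function of the real and imaginary
parts of $P$, with a denominator that vanishes at no Hurwitz matrix. If $P$ is
Hurwitz and $\|e^{tP}\|\le M$ for all $t\ge0$, then
\[
 \mathsf Q(P)P+P^*\mathsf Q(P)\le0,\qquad
 n^{-1}I\le\mathsf Q(P)\le n(2+4M)^{2n}I .
\]
\end{theorem}
\begin{proof}
In the coordinates $(f(0),\dots,f^{(n-1)}(0))$, the operator $\mathsf T_p$ is
the companion matrix $C$ of $p$, and the inner product is given by the unique
solution $O>0$ of $C^*O+OC=-e_1e_1^*$. Thus
$\Gamma_{kl}=\tr(O^{-1}C^{*k}OC^l)$, which proves the first assertion.

Next we show that every polynomial $g$ satisfies
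\begin{equation}\label{eq:calculus}
 \|g(P)\|\le(2+4M)^n\|g(\mathsf T_p)\|.
\end{equation}
Let $\alpha_1,\dots,\alpha_n$ be the zeros of $p$ and put
$b_k(s)=(s-\alpha_k)/(s+\bar\alpha_k)$. Since $\|(s-P)^{-1}\|\le M/\re s$ for
$\re s>0$, we have $\|b_k(P)\|\le1+2M$. Write $g=g(\alpha_1)+b_1g_1$ with a
polynomial $g_1$, and let $p_1=p/(s-\alpha_1)$. Given
$f_1\in\mathcal V_{p_1}$, solve $\phi'-\alpha_1\phi=f_1$ with $\phi(0)=0$ and
set $f=\phi'+\bar\alpha_1\phi$. Then $f\in\mathcal V_p$ and
$b_1(\mathsf T_p)f=f_1$. Moreover $\|f\|=\|f_1\|$, because
$\re\langle\phi',\phi\rangle=0$. Hence
$g_1(\mathsf T_{p_1})f_1=(g(\mathsf T_p)-g(\alpha_1))f$. As
$|g(\alpha_1)|\le\|g(\mathsf T_p)\|$, we get
$\|g_1(\mathsf T_{p_1})\|\le2\|g(\mathsf T_p)\|$. Repeating this step and using
$p(P)=0$ gives
\[
 g(P)=\sum_{k=0}^{n-1}c_k\,b_1(P)\cdots b_k(P),\qquad
 |c_k|\le2^k\|g(\mathsf T_p)\|,
\]
and \eqref{eq:calculus} follows.

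Now equip $\C[s]/(p)$ with the Hilbert--Schmidt norm of $g(\mathsf T_p)$, and
choose an orthonormal basis $h_1,\dots,h_n$ with $h_1=n^{-1/2}$. Then
\eqref{eq:Q} reads
\[
 \mathsf Q(P)=\sum_{a=1}^nh_a(P)^*h_a(P).
\]
The first term gives the lower bound, and \eqref{eq:calculus} gives the upper
bound. Since $2\re\langle f',f\rangle=-|f(0)|^2$, the operator $\mathsf T_p$ is
dissipative. So is multiplication by $s$ on $\C[s]/(p)$. Therefore
$sh_a\equiv\sum_b\sigma_{ab}h_b$ with a dissipative matrix $[\sigma_{ab}]$, and
\[
 \mathsf Q(P)P+P^*\mathsf Q(P)
 =\sum_{a,b}(\sigma_{ab}+\bar\sigma_{ba})\,h_a(P)^*h_b(P)\le0 .\qedhere
\]
\end{proof}

The bounds do not deteriorate when eigenvalues collide, approach the imaginary
axis or tend to infinity. This allows us to substitute an arbitrary symbol
for $P$.

\subsection{The representation theorem}

\begin{theorem}\label{thm:stable}
For a system \eqref{eq:pde} of any order the following statements are
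equivalent.
\begin{itemize}
\item[i)] The system is stable.
\item[ii)] There are $c>0$ and $Q\in\F^{n\times n}$ with
$cI\le Q\le c^{-1}I$ and $QP+P^*Q\le0$.
\item[iii)] There are $c>0$, a regular first order adHDAE and a group $u=Cx$ of
its variables with the following properties. For every solution $x$, the
function $u$ solves \eqref{eq:pde} and
\[
 c\|u(t)\|_{L^2}^2\le\mathcal H(x(t))\le c^{-1}\|u(t)\|^2_{L^2},\qquad t\ge0 .
\]
The initial values $u(0)$ obtained in this way are dense in $L^2$.
\end{itemize}
The constant $c$ can be chosen to depend only on $n$ and $M$. If the system is
exponentially stable, then the adHDAE can be chosen such that $x\mapsto u$ is a
bijection between the solution sets and $s\cE-\cA(\xi)$ is invertible whenever
$\re s>0$ and $\xi\in\R^d$.
\end{theorem}
\begin{proof}
i) $\Rightarrow$ ii). By Theorem~\ref{thm:kreiss}, the matrix
$\mathsf Q(P(\xi)-\varepsilon I)$ is rational in $(\xi,\varepsilon)$ and
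bounded for $\varepsilon>0$. So its Laurent expansion in $\varepsilon$ over
$\F$ has no negative powers. The constant term $Q$ is the limit for
$\varepsilon\downarrow0$ at generic $\xi$, and it inherits the inequalities of
Theorem~\ref{thm:kreiss}.

ii) $\Rightarrow$ i). For generic $\xi$, the matrix $e^{tP(\xi)}$ is a
contraction for the norm defined by $Q(\xi)$. Hence
$\|e^{tP(\xi)}\|\le c^{-1}$, and by continuity this holds for all $\xi$.

ii) $\Rightarrow$ iii). Apply Lemma~\ref{lem:lin} with $N=QP$ and put $u=v$.
Since $Q$ is invertible, part a) gives regularity, and part b) gives the
equation for $u$ and the bounds on $\mathcal H$. By i), every
$w(0)\in H^\infty$ is the initial value of a solution $w$ of \eqref{eq:pde}
that is smooth in $t$. So all elements of $q(D)H^\infty$ occur as $u(0)$. This
space is dense in $L^2$, because $q\neq0$ almost everywhere.

iii) $\Rightarrow$ i). By \eqref{eq:balance} the Hamiltonian does not increase.
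Thus $\|e^{tP}\hat u(0)\|\le c^{-1}\|\hat u(0)\|$ on a dense subspace of $L^2$.
Multiplication by $e^{tP}$ is a closed operator, so its norm is at most
$c^{-1}$.

Finally, let $P$ be exponentially stable. For small $\varepsilon>0$ the matrix
$Q=\mathsf Q(P+\varepsilon I)$ has entries in $\F_0$, is bounded and coercive,
and satisfies $QP+P^*Q\le-2\varepsilon Q$. By Lemma~\ref{lem:lin}\,c) the
polynomial $q$ has no real zeros, and part a) gives the invertibility of the
pencil. Elements of $\F_0$ grow at most polynomially
\cite[Proposition~2.6.2]{BCR}. Hence $q(D)$ is an automorphism of $H^\infty$,
and part b) gives the bijection.
\end{proof}

In the exponentially stable case we also obtain the Hilbert space setting of
\cite[Section~2]{MZ}, with $\mathcal Q=I$. Indeed, $(\cE-\cA(\xi))^{-1}$ is
$O((1+|\xi|)^k)$ for some $k$, and its upper left block is a contraction by
dissipativity. Take $\mathbb X_1=L^2$ and $\mathbb X_2=H^{-k}$, and compose the
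closure relations with the Riesz isomorphism $(1-\Delta)^k:H^k\to H^{-k}$. Then
$\cA$, on its maximal domain, is dissipative on
$\mathbb X_1\oplus\mathbb X_2$, and $\cE-\cA$ is boundedly invertible.
Example~\ref{ex:schr} shows that $k=0$ is not always possible.

\section{Representation of passive systems}\label{sec:passive}

As in \cite{PW}, we describe a controllable system with input $u$ and output
$y$, both with values in $\C^k$, by an image representation
\begin{equation}\label{eq:image}
 u=U(\partial_t,D)\ell,\qquad y=Y(\partial_t,D)\ell .
\end{equation}
Here $U$ and $Y$ are polynomial matrices in $(s,\xi)$, the matrix $U$ has full
row rank, and $Y=GU$ with a rational \emph{transfer function} $G(s,\xi)$. Every
square rational matrix $G$ arises in this way. The system is \emph{passive} if
\[
 \re\int_{-\infty}^0\int_{\R^d}u^*y\,d\zeta\,dt\ge0
 \qquad\text{for all }\ell\in C_c^\infty(\R^{1+d}).
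\]
We call $G$ \emph{positive real} if $G+G^*\ge0$ at all points with $\re s>0$
and $\xi\in\R^d$ at which $G$ is defined.

The usual solutions of the positive real lemma come from square spectral
factors, which in general depend algebraically but not rationally on $\xi$. We
use rectangular factors instead. Lemma~\ref{lem:sos} provides such factors with
denominators in all variables, and the point is to remove the temporal
frequency from the denominator. This is a case of Tignol's extension
\cite{Tignol} of the Cassels--Pfister theorem. We include a proof by the
lattice argument known from Harder's theorem on unimodular forms.

\begin{lemma}\label{lem:cassels}
If $\Phi\in\F[\omega]^{k\times k}$ is positive semidefinite for generic real
$(\omega,\xi)$, then $\Phi=L^*L$ with a rectangular matrix $L$ over
$\F[\omega]$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sos} in $d+1$ variables, $\Phi=V^*V$ with
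$V\in\F(\omega)^{r\times k}$. For an $\F[\omega]$-submodule $\Lambda$ of
$\F(\omega)^r$, let $\Lambda^\#$ be the set of all $x$ with
$z^*x\in\F[\omega]$ for every $z\in\Lambda$. If $\Lambda$ is finitely generated
of rank $r$, then so is $\Lambda^\#$, and $\Lambda^{\#\#}=\Lambda$. Put
$\Lambda_0=\F[\omega]^r$ and $\Lambda_1=V\F[\omega]^k$, so that
$\Lambda_0^\#=\Lambda_0$ and $\Lambda_1\subset\Lambda_1^\#$. The module
$\Lambda=\Lambda_1+(\Lambda_0+\Lambda_1)^\#$ satisfies
\[
 \Lambda^\#=\Lambda_1^\#\cap(\Lambda_0+\Lambda_1)
 =\Lambda_1+(\Lambda_0\cap\Lambda_1^\#)=\Lambda .
\]
Choose a column reduced basis $Z=[z_1,\dots,z_r]$ of $\Lambda$. This means
$\sum_j\deg z_j=\deg\det Z$, where the degree of a vector is the largest degree
in $\omega$ of its entries. Since $\Lambda^\#=\Lambda$, the matrix $Z^*Z$ is
unimodular over $\F[\omega]$, and so $\deg\det Z=0$. Leading coefficients
cannot cancel in the polynomial $z_j^*z_j$, so
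$2\deg z_j=\deg(z_j^*z_j)\ge0$. Hence all $z_j$ have degree zero, and the
polynomial matrix $Z^*Z$ does not depend on $\omega$. Now $V=ZL_1$ with $L_1$
over $\F[\omega]$. Thus $\Phi=L_1^*(Z^*Z)L_1$, and we factor $Z^*Z$ over $\F$
by Lemma~\ref{lem:sos}.
\end{proof}

This yields a positive real lemma over the field $\F$. The passage from a
factorization to a storage function follows \cite{WT}.

\begin{lemma}\label{lem:kyp}
Consider a positive real $G$ that is proper in $s$. There are matrices
$\mathsf A,\mathsf B,\mathsf C,\mathsf D$ over $\F$ and an invertible matrix
$X\ge0$ over $\F$ such that
\[
 G=\mathsf D+\mathsf C(sI-\mathsf A)^{-1}\mathsf B
 \qquad\text{and}\qquad
 N=\begin{bmatrix}X\mathsf A&X\mathsf B\\-\mathsf C&-\mathsf D\end{bmatrix}
 \text{ is dissipative.}
\]
\end{lemma}
\begin{proof}
Write $G=Y_0U_0^{-1}$ with $U_0,Y_0$ right coprime over the principal ideal
domain $\F[s]$. By Lemma~\ref{lem:cassels} there is a matrix $L$ over $\F[s]$
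with $U_0^*Y_0+Y_0^*U_0=L^*L$ for imaginary $s$. In particular $LU_0^{-1}$ is
proper. It also follows that
\begin{equation}\label{eq:kernel}
 U_0(\sigma)^*Y_0(s)+Y_0(\sigma)^*U_0(s)-L(\sigma)^*L(s)
 =(s+\bar\sigma)K(\bar\sigma,s)
\end{equation}
with a polynomial matrix $K$ in two variables over $\F$.

Let the rows of $Z(s)$ be an $\F$-basis of the space of polynomial rows $r$ for
which $rU_0^{-1}$ is strictly proper. The rows of $Z$ and $U_0$ together are a
basis of the space of those $r$ for which $rU_0^{-1}$ is proper. So there are
matrices over $\F$ with
\[
 sZ=\mathsf AZ+\mathsf BU_0,\qquad Y_0=\mathsf CZ+\mathsf DU_0,\qquad
 L=L_0\begin{bmatrix}Z\\U_0\end{bmatrix},
\]
and the first two equations give the formula for $G$. By \eqref{eq:kernel}, the
matrix $K(\bar\sigma,s)U_0(s)^{-1}$ is strictly proper for each $\sigma\in\C$.
Together with the Hermitian symmetry of $K$, this shows that
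$K=Z(\sigma)^*XZ(s)$ with a Hermitian $X$ over $\F$. Comparing coefficients in
\eqref{eq:kernel} gives $N+N^*=-L_0^*L_0$.

To determine the sign of $X$, fix a generic real $\xi$. Then $U_0,Y_0$ remain
coprime and the rows of $Z$ remain independent. For $\re s>0$ we have
$|(U_0+Y_0)a|^2\ge|U_0a|^2+|Y_0a|^2$, so $U_0+Y_0$ is invertible there. The
rational matrix
\[
 \Theta=\begin{bmatrix}U_0-Y_0\\\sqrt2L\end{bmatrix}(U_0+Y_0)^{-1}
\]
is therefore analytic in the right half-plane. It is isometric on the imaginary
axis, hence contractive in the half-plane. Consequently its Pick kernel
$(I-\Theta(\sigma)^*\Theta(s))/(s+\bar\sigma)$ is positive semidefinite. By
\eqref{eq:kernel} this kernel is congruent to $2K$ through $U_0+Y_0$, and so
$X\ge0$.

If $Xa=0$, then $(a,0)$ is isotropic for $N+N^*=-L_0^*L_0$ and thus lies in its
kernel. This means $X\mathsf Aa=0$ and $\mathsf Ca=0$. Passing to the quotient
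by $\ker X$ therefore makes $X$ invertible without changing $G$.
\end{proof}

\begin{theorem}\label{thm:passive}
For a system \eqref{eq:image} the following statements are equivalent.
\begin{itemize}
\item[i)] The system is passive.
\item[ii)] The transfer function $G$ is positive real.
\item[iii)] There are a regular first order adHDAE and a constant matrix $B$
such that $G(s,\xi)=B^*(s\cE-\cA(\xi))^{-1}B$.
\end{itemize}
In this case every smooth trajectory $(u,y)$ of \eqref{eq:image} comes from a
smooth function $x$ with $\cE\dot x=\cA x+Bu$ and $y=B^*x$. In particular it
satisfies the pointwise balance
\begin{equation}\label{eq:storage}
 \partial_t|x_1|^2-\sum_j\partial_{\zeta_j}(x^*A_jx)+2x^*Rx=2\re u^*y .
\end{equation}
\end{theorem}
\begin{proof}
i) $\Leftrightarrow$ ii). By approximation, passivity extends to
$\ell=e^{st}\phi(\zeta)$ with $\re s>0$ and a Schwartz function $\phi$. This
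gives $U^*Y+Y^*U\ge0$ at every such $s$ and real $\xi$, and ii) follows because
$U$ has full row rank. Conversely, assume ii). For generic $\xi$, the function
$(I-G)(I+G)^{-1}$ defines a causal contraction on $L^2(\R)$. It maps
$\hat u+\hat y$ to $\hat u-\hat y$, so
$\re\int_{-\infty}^0\hat u^*\hat y\,dt\ge0$. Now integrate over $\xi$.

ii) $\Rightarrow$ iii). A positive real rational matrix of one variable has at
most a simple pole at infinity, with a nonnegative residue, and it remains
positive real when this pole is removed \cite{AV}. Applying this for generic
$\xi$ gives $G=sG_1+G_0$, where $G_1\ge0$ has entries in $\F$ and $G_0$ is
proper and positive real. Apply Lemma~\ref{lem:kyp} to $G_0$ and set
\[
 Q=\diag(X,G_1,0),\qquad
 N=\begin{bmatrix}X\mathsf A&X\mathsf B&0\\-\mathsf C&-\mathsf D&I\\
 0&-I&0\end{bmatrix}.
\]
Then $Q\ge0$ and $N$ is dissipative. The pencil $sQ-N$ is invertible over
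$\F(s)$, and the lower right block of its inverse is $G$. Hence iii) follows
from Lemma~\ref{lem:lin}\,a).

iii) $\Rightarrow$ ii). For $\re s>0$ the matrix $s\cE-\cA(\xi)$ has a
nonnegative Hermitian part, and so has its inverse.

For the last assertion let $p=\det(s\cE-\cA(\xi))$ and
$Z=\operatorname{adj}(s\cE-\cA(\xi))BU$. Then $(s\cE-\cA(\xi))Z=BUp$ and
$B^*Z=Yp$. By the theorem of Ehrenpreis and Malgrange, every smooth $\ell$ can
be written as $p(\partial_t,D)\lambda$ with a smooth $\lambda$. Take
$x=Z(\partial_t,D)\lambda$.
\end{proof}

The terms of \eqref{eq:storage} are quadratic differential forms in $\lambda$.
Thus $|x_1|^2$ is a storage function with hidden variables in the sense of
\cite{PW}, and it is nonnegative.

\section{Representation without closure relations}\label{sec:hyp}

Let $m\ne0$ be a column of $r$ polynomials in $\xi$, and put $W=m\otimes I_n$.
We say that \eqref{eq:pde} has a \emph{symmetric prolongation} if, for some
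such $m$, there are a constant matrix $E>0$ and an operator $\cA$ as in
\eqref{eq:dae} with
\begin{equation}\label{eq:prol}
 EW(\xi)P(\xi)=\cA(\xi)W(\xi).
\end{equation}
Then $x=(m_1(D)u,\dots,m_r(D)u)$ solves the symmetric hyperbolic system
$E\dot x=\cA x$ whenever $u$ solves \eqref{eq:pde}. Moreover, the multiplier
$W/|m|$ is an $L^2$ isometry that intertwines the two semigroups.

If \eqref{eq:prol} holds, then the matrices $\mathbf Q=W^*EW$,
$\mathbf R=W^*RW$ and $\mathbf A_j=W^*A_jW$ satisfy, for \emph{complex} $\xi$,
\begin{equation}\label{eq:herm}
 \mathbf QP+P^*\mathbf Q+2\mathbf R=\sum_ji(\xi_j-\bar\xi_j)\mathbf A_j .
\end{equation}
We will solve \eqref{eq:herm} at each point of a compactification of the
complex frequency space, patch the solutions, and return to \eqref{eq:prol}.
The use of blow-ups to separate eigenvalues is adapted from \cite{KP}. The
return step combines Hermitian sums of squares with a lurking isometry
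argument, a strategy used for polynomials without zeros in a closed polydisc
in \cite{GKVW}.

\subsection{Places}

Let $\K$ be an algebraic closure of $\F$, and let $\overline\K$ be a copy of
$\K$ with a conjugate linear isomorphism $f\mapsto\bar f$. The ring
$\K\otimes_\C\overline\K$ is a domain, since $\C$ is algebraically closed. We
work in its field of fractions, with the involution $(f\bar g)^*=g\bar f$. From
here to the end of this section, $\xi_j$ and $\bar\xi_j$ are thus independent
unless real values are inserted. For $f\in\K$ put $\delta f=f-\bar f$, so that
\begin{equation}\label{eq:leibniz}
 \delta(fg)=f\,\delta g+\bar g\,\delta f .
\end{equation}

A \emph{place} is a $\C$-algebra homomorphism $\pi:\cO\to\C$, defined on a
subalgebra $\cO\subset\K$, such that $1/f\in\ker\pi$ for every
$f\in\K\setminus\cO$. Then $\cO$ is a valuation ring, and it is henselian
because $\K$ is algebraically closed. Among finitely many elements of $\K$, not
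all zero, there is one that \emph{divides} the others, in the sense that the
quotients lie in $\cO$. Every $\C$-algebra homomorphism from a subalgebra of
$\K$ to $\C$ extends to a place \cite[Theorem~5.21]{AM}. If we set $\pi=\infty$
outside $\cO$, then pointwise limits of places are places. So the set $\Pi$ of
all places is closed in a product of Riemann spheres, and it is a compact
Hausdorff space.

Fix a place. Extend it to $\cO\otimes\overline\cO$ by
$\pi(f\bar g)=\pi(f)\overline{\pi(g)}$, and further to the localization $\cR$
of this ring at the kernel. Put
\[
 \cI=\cR\,\delta\xi_1+\dots+\cR\,\delta\xi_d .
\]
Both $\cR$ and $\cI$ are invariant under the involution. For $\nu\in\K$ with
$\delta\nu\in\cI$ we define
\[
 S_\nu=\{f\in\cO\mid\delta(\nu f)\in\cI\}=\{f\in\cO\mid\nu\,\delta f\in\cI\}.
\]
The two descriptions agree by \eqref{eq:leibniz}.

\begin{lemma}\label{lem:Snu}
Consider $\nu\in\K$ with $\delta\nu\in\cI$.
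\begin{itemize}
\item[a)] The set $S_\nu$ is an $\R$-algebra. It contains $1/f$ whenever
$f\in S_\nu$ and $\pi(f)\ne0$.
\item[b)] Let $f\in\cO$ be a root of a polynomial $g$ with coefficients in
$S_\nu$. If $\pi(f)\in\R$ and $\pi(g'(f))\neq0$, then $f\in S_\nu$.
\item[c)] If $\pi(f)\notin\R$ for some $f\in S_\nu$, then $\nu\in\cI$.
\end{itemize}
\end{lemma}
\begin{proof}
Part a) follows from \eqref{eq:leibniz} and
$\delta(1/f)=-\delta f/(f\bar f)$. In b), write $g=\sum_kg_kT^k$. Then
\[
 0=\delta(g(f))=g[f,\bar f]\,\delta f+\sum_k\bar f^k\,\delta g_k .
\]
The divided difference $g[f,\bar f]$ has the value $\pi(g'(f))\ne0$, so it is a
unit of $\cR$. Now multiply by $\nu$. In c), $\delta f$ is a unit of $\cR$.
\end{proof}

\subsection{The energy at a single place}

\begin{lemma}\label{lem:local}
Consider an exponentially stable $P$ of degree at most one. For every place
$\pi$, equation \eqref{eq:herm} has a solution in Hermitian matrices over $\cR$
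with $\pi(\mathbf Q)>0$ and $\pi(\mathbf R)>0$.
\end{lemma}
\begin{proof}
Call a square matrix $P$ over $\K$ \emph{admissible} if there are Hermitian
matrices $\mathbf Q,\mathbf R$ over $\cR$, with positive definite values, such
that $\mathbf QP+P^*\mathbf Q+2\mathbf R$ has entries in $\cI$. It suffices to
prove admissibility. Indeed, the elements $i\delta\xi_j$ are Hermitian, so the
$\mathbf A_j$ can be replaced by their Hermitian parts.

Admissibility is preserved by direct sums, by similarities in $GL_n(\cO)$, and
by adding $i\mu I$ with $\delta\mu\in\cI$. It holds in the following two cases.
\begin{itemize}
\item[(A)] The entries of $P$ lie in $\cO$ and $\pi(P)$ is Hurwitz. Take for
$\mathbf Q$ a constant strict Lyapunov matrix of $\pi(P)$, and put
$2\mathbf R=-\mathbf QP-P^*\mathbf Q$.
\item[(B)] The entries of $P$ and the element $1$ lie in $\cI$. Take
$\mathbf Q=\mathbf R=I$.
\end{itemize}
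We reduce the given matrix to these cases in four steps.

\emph{Step 1: charts.} A \emph{chart} for $P$ consists of a smooth irreducible
variety $X$ over $\R$, a closed point $p\in X$, an embedding of its local ring
$S$ into $\cO$ as a local $\R$-subalgebra, and an element $0\ne\rho\in S$. The
maximal ideal of $S$ is thus $S\cap\ker\pi$. With $\nu=1/\rho$ we require that
\begin{equation}\label{eq:chart}
 \delta\nu\in\cI,\qquad S\subset S_\nu,\qquad
 \rho P\text{ has entries in }S+iS .
\end{equation}
If $p$ is not a real point, then $\nu\in\cI$ by Lemma~\ref{lem:Snu}\,c). Since
$1=\nu\rho$ and $P=\nu(\rho P)$, we are then in case (B).

If $p$ is real, then $X(\R)$ is a manifold near $p$ in which proper
subvarieties are nowhere dense, and $S+iS=S\otimes_\R\C$ is a local ring. So
$P$ is a rational matrix function on $X(\R)$. We call the chart \emph{stable}
if there are $M,\varepsilon,\omega>0$ such that, at all real points near $p$
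outside a proper subvariety,
\begin{equation}\label{eq:twosided}
 \|e^{tP}\|\le Me^{-\varepsilon t},\qquad\|e^{-tP}\|\le Me^{\omega t},
 \qquad t\ge0 .
\end{equation}

The given matrix has a chart that is nonreal or stable. To see this, let $\nu$
be one of $1,\xi_1,\dots,\xi_d$ that divides the others. Let $S$ be the
localization at $\ker\pi$ of $\R[1/\nu,\xi_1/\nu,\dots,\xi_d/\nu]$, which is a
local ring of projective space. Then \eqref{eq:chart} holds by
Lemma~\ref{lem:Snu}\,a) and because $\deg P\le1$. Write $P=P_1(\xi)+P_0$ with
$P_1$ linear. For real $\tau$ and $\xi$ we have
$e^{\tau P_1(\xi)}=\lim_{t\downarrow0}e^{tP(\tau\xi/t)}$, so these matrices are
uniformly bounded. Since $P_0$ is a bounded perturbation, \eqref{eq:twosided}
holds on all of $\R^d$.

It remains to prove that every $n\times n$ matrix with a stable chart is
admissible. We use induction on $n$.

\emph{Step 2: normalization.} For $f\in S$ we have $\delta(\nu f)\in\cI$, and
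$\nu f$ is real at real points. So subtracting $i\nu fI$ from $P$ affects
neither admissibility nor \eqref{eq:chart} and \eqref{eq:twosided}. We may
therefore assume that $\rho P=N'+iN''$, with $N',N''$ over $S$ and $\tr N''=0$.

\emph{Step 3: blowing up.} After shrinking $X$, let $\mathcal J$ be the ideal
sheaf generated by $\rho$ and the entries of $N'$ and $N''$. We follow the
blow-ups that Theorem~\ref{thm:hironaka} provides for $\mathcal J$. A blow-up
whose centre does not contain $p$ does not change the chart. Otherwise let
$z_1,\dots,z_k\in S$ generate the ideal of the centre, where $z_1$ divides the
others. The localization $S'$ of $S[z_2/z_1,\dots,z_k/z_1]$ at $\ker\pi$ is the
local ring of the blow-up at a closed point $p'$ over $p$. The centre lies in
the zero set of $\mathcal J$. Hence $\rho'=\rho/z_1$ and the entries of
$N'/z_1$ and $N''/z_1$ belong to $S'$, and they generate the transformed ideal.

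Put $\nu'=1/\rho'=\nu z_1$. Then $\delta\nu'\in\cI$, because $z_1\in S_\nu$.
The identities
\[
 \nu'f=\nu\,(z_1f)\quad(f\in S),\qquad \nu'\,(z_j/z_1)=\nu z_j
\]
and Lemma~\ref{lem:Snu}\,a) show that $S'\subset S_{\nu'}$. So we have a new
chart for the same matrix $P$. If $p'$ is not real, we are done. If it is real,
the new chart is stable, since real points near $p'$ are mapped to real points
near $p$.

At the end of the sequence the transformed ideal is the unit ideal. We may
therefore assume that $\rho$ and $N=\rho P$ do not both vanish at $p$. If
$\rho(p)\neq0$, then $P$ is regular at $p$, and $\pi(P)=P(p)$ is Hurwitz by
\eqref{eq:twosided}. This is case (A).

\emph{Step 4: splitting.} Suppose that $\rho(p)=0$ and $N(p)\ne0$. By
\eqref{eq:twosided} we have $\|e^{\tau N}\|\le Me^{\omega|\tau\rho|}$ at real
points near $p$, for all real $\tau$. Thus $e^{\tau N(p)}$ is a bounded group,
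and $N(p)$ is diagonalizable with imaginary eigenvalues. These are not all
zero, and their sum is zero by Step 2. So $N(p)$ has at least two distinct
eigenvalues. In particular this case does not occur for $n=1$.

Let $\chi$ be the characteristic polynomial of $N$, and split its value at $p$
into two coprime monic factors of positive degree. Consider the equation
$\chi=\chi_1\chi_2$, with the real and imaginary parts of the coefficients of
$\chi_1,\chi_2$ as unknowns. By coprimality it defines a variety that is
\'etale over $X$ at a real point $p'$ above $p$. Let $S'$ be the local ring at
$p'$. Since $\cO$ is henselian, the embedding of $S$ extends to a local
homomorphism $S'\to\cO$. It is injective, because $S'$ is a domain algebraic
over $S$. By the local structure of \'etale maps, $S'$ is a localization of
$S[f]$, where $f$ is a root of a polynomial $g$ over $S$ and $g'(f)$ is a unit
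(see \cite[Chapter~I, \S\S3--4]{Milne} for these facts). Hence
$S'\subset S_\nu$ by Lemma~\ref{lem:Snu}\,a) and b).

The module $(S'+iS')^n$ is the direct sum of $\ker\chi_1(N)$ and
$\ker\chi_2(N)$. Both summands are nonzero, and they are free because the ring
is local. So $P$ is similar over $S'+iS'$ to a direct sum of two smaller
matrices. The similarity and its inverse are bounded near $p'$, so $S'$ and
$\rho$ define a stable chart for each block. By induction both blocks are
admissible, and then so is $P$.
\end{proof}

\subsection{The global energy}

Let $\cB$ be the set of all quotients $m^*Gm/m^*m$, where $m$ is a nonzero
column over $\K$ and $G$ is a complex matrix. Taking Kronecker products of the
columns shows that finitely many elements of $\cB$ can be written with the same
$m$, and that $\cB$ is an algebra with involution. At any place we may divide
$m$ by an entry that divides the others. This shows that $m^*m\neq0$, that
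$\cB\subset\cR$ for every place, and that $\pi\mapsto\pi(b)$ is continuous on
$\Pi$ for $b\in\cB$. The choices $m=(1,f)^T$ separate the points of $\Pi$. By
the Stone--Weierstrass theorem, the Hermitian elements of $\cB$ therefore give
a dense subspace of $C(\Pi;\R)$.

\begin{lemma}\label{lem:pos}
Consider finitely many Hermitian $n\times n$ matrices $\mathbf H_l$ over $\cB$.
There are a nonzero Hermitian element $\beta\in\K\otimes\overline\K$, a nonzero
column $m$ over $\K$ with $\C$-linearly independent entries, and constant
Hermitian matrices $H_l$ such that
\[
 \beta\mathbf H_l=(m\otimes I)^*H_l(m\otimes I).
\]
They can be chosen such that $H_l>0$ for every $l$ for which
$\pi(\mathbf H_l)>0$ at all places.
\end{lemma}
\begin{proof}
Write $\mathbf H_l=(a\otimes I)^*G_l(a\otimes I)/a^*a$ with $a\in\K^r$ and
Hermitian $G_l$. Let $Z\subset\C^r$ be the common zero set of all homogeneous
polynomials that vanish at $a$. It is defined by finitely many of them, say
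$g_1,\dots,g_N$, of a common degree $k_0\ge1$. If $w\in Z$ and $w_j\ne0$, then
$a_j\ne0$, and $a/a_j\mapsto w/w_j$ defines a homomorphism on $\C[a/a_j]$,
which extends to a place.

Suppose that $\pi(\mathbf H_l)>0$ at all places. By the previous observation,
$\Phi(w)=(w\otimes I)^*G_l(w\otimes I)$ is positive definite on
$Z\setminus\{0\}$. By compactness of the unit sphere,
\[
 |w|^{2k_0-2}\Phi(w)+\kappa\sum_j|g_j(w)|^2I
\]
is positive definite on $\C^r\setminus\{0\}$ for large $\kappa$. Apply
Theorem~\ref{thm:quillen} and substitute $(a,\bar a)$ for $(w,\bar w)$. For all
large $k$ this gives
\[
 (a^*a)^k\mathbf H_l=(a^{[k]}\otimes I)^*G_l'(a^{[k]}\otimes I),\qquad G_l'>0,
\]
where $a^{[k]}$ is the column of monomials of degree $k$ in $a$. For the other
indices $l$ the same formula holds with a Hermitian $G_l'$. Finally, take
$\beta=(a^*a)^k$ and write $a^{[k]}=Tm$, where $m$ is a basis of the span of
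the entries and $T$ is a constant injective matrix.
\end{proof}

\begin{theorem}\label{thm:hyp}
For a system \eqref{eq:pde} the following statements are equivalent.
\begin{itemize}
\item[i)] The system is exponentially stable and of order at most one.
\item[ii)] The system has a symmetric prolongation with $R>0$.
\end{itemize}
\end{theorem}
\begin{proof}
ii) $\Rightarrow$ i). Where $m(\xi)\ne0$, equation \eqref{eq:prol} gives
$\|P(\xi)\|\le\|E^{-1}\cA(\xi)\|$. Hence $\deg P\le1$. For generic real $\xi$
the matrix $Q=W^*EW/|m|^2$ is uniformly bounded and coercive, and
$QP+P^*Q=-2W^*RW/|m|^2$ is uniformly negative definite. This implies
exponential stability.

i) $\Rightarrow$ ii). For a given place take the solution of \eqref{eq:herm}
from Lemma~\ref{lem:local}. Multiply it by $\sigma^*\sigma$, where
$\sigma\in\cO\otimes\overline\cO$ is a common denominator with
$\pi(\sigma)\neq0$. Then divide it by $a^*a$, where the column $a$ consists of
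$1$ and the finitely many elements of $\cO$ needed to write the entries. We
obtain a Hermitian solution over $\cB$ for which $\mathbf Q$ and $\mathbf R$
have positive definite values at this place, and hence in a neighbourhood of
it.

Finitely many of these neighbourhoods cover $\Pi$. Approximate a subordinate
partition of unity uniformly by Hermitian elements of $\cB$, and form the
corresponding linear combination of the solutions. Since \eqref{eq:herm} is
linear, the result solves it exactly. If the approximation is close enough,
then $\pi(\mathbf Q)>0$ and $\pi(\mathbf R)>0$ at all places.

Lemma~\ref{lem:pos} now yields $m\in\K^r$ with linearly independent entries and
constant matrices $E>0$, $R>0$ and $A_j=A_j^*$ such that \eqref{eq:herm} holds
for $W^*EW$, $W^*RW$ and $W^*A_jW$, where $W=m\otimes I$. This equation says
that
\[
 W^*V+V^*W=0,\qquad\text{where }\ V=EWP-\Big(i\sum_j\xi_jA_j-R\Big)W .
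\]
Here $V$ and $W$ have entries in $\K$, while $V^*$ and $W^*$ have entries in
$\overline\K$. Apply to the factor $\overline\K$ a linear functional that is
$1$ on $\bar m_k$ and $0$ on the other $\bar m_l$. This shows that the $k$th
block row of $V$ is a constant matrix times $W$. Hence $V=JW$ with a constant
$J$. Then $W^*(J+J^*)W=0$, and $J=-J^*$ because the products $m_k\bar m_l$ are
linearly independent.

We have obtained \eqref{eq:prol} with $m\in\K^r$. For fixed $E$ and $\cA$, this
is a homogeneous linear system for $m$ with coefficients in $\F$. It has a
nonzero solution over $\K$, and thus one over $\F$. Clearing denominators gives
a polynomial solution.
\end{proof}

\section{Applications and limitations}\label{sec:appl}

\subsection{Hyperbolic systems}

Theorem~\ref{thm:hyp} shows that for first order systems the classical energy
method, applied after differentiation, detects well-posedness and gives the
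exact growth bound.

\begin{corollary}\label{cor:rate}
Consider a first order system \eqref{eq:pde} that generates a semigroup on
$L^2$ with growth bound $\omega_0$. For every $\omega>\omega_0$ there are a
polynomial column $m\neq0$ and constant matrices $E>0$ and $A_j=A_j^*$ such
that, for every smooth local solution $u$, the field $x=m(D)\otimes u$
satisfies pointwise
\[
 \partial_t(x^*Ex)-\sum_j\partial_{\zeta_j}(x^*A_jx)\le2\omega\,x^*Ex .
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:hyp} to $P-\omega I$. Then $E\dot x=(\cA+\omega E)x$.
\end{proof}

In general $m$ cannot be the column of all monomials up to some degree. For
such an $m$ the terms of highest degree in \eqref{eq:prol} give a symmetrizer
of the principal part that is smooth on the unit sphere. But take a strictly
hyperbolic system in two space variables that has no constant symmetrizer, such
as the one in \cite[Section~3.1]{Met}, and regard it as a system on $\R^3$. A
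symmetrizer that is continuous at $\xi=(0,0,1)$ would provide a constant one.

\subsection{Approximation with finite propagation speed}

Cattaneo's model approximates the heat equation by a symmetric hyperbolic
system. See \cite{KB} for hyperbolic approximations of equations of higher
order. Theorem~\ref{thm:stable} provides one for every stable system.

\begin{corollary}\label{cor:relax}
Consider a stable system \eqref{eq:pde} and the adHDAE constructed in
Theorem~\ref{thm:stable}. There is a bounded Fourier multiplier $T$ with the
following property. If $x$ is a solution of the adHDAE, $u=Cx$, and
$x^\varepsilon$ solves the symmetric hyperbolic system
$\diag(I,\varepsilon I)\dot x^\varepsilon=\cA x^\varepsilon$ with
$x^\varepsilon(0)=x(0)$, then
\[
 \|Tx_1^\varepsilon(t)-u(t)\|_{L^2}
 \le\|T\|\sqrt\varepsilon\int_0^t\|\dot x_2(\tau)\|_{L^2}\,d\tau .
\]
\end{corollary}
\begin{proof}
By the proof of Lemma~\ref{lem:lin} we have $\hat x_1=V\hat u$ with $V^*V=Q$.
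Let $T$ have the symbol $Q^{-1}V^*$, so that $u=Tx_1$. The difference
$z=x^\varepsilon-x$ solves
$\diag(I,\varepsilon I)\dot z=\cA z-(0,\varepsilon\dot x_2)$ with $z(0)=0$. The
energy estimate bounds $(\|z_1\|^2+\varepsilon\|z_2\|^2)^{1/2}$ by
$\sqrt\varepsilon\int_0^t\|\dot x_2\|\,d\tau$.
\end{proof}

\subsection{Two counterexamples}

The first example shows that the closure variables cannot always be measured
in $L^2$.

\begin{example}\label{ex:schr}
Consider the damped hyperbolic Schr\"odinger equation, with
$P(\xi)=i\xi_1\xi_2-1$, and any adHDAE as in Theorem~\ref{thm:stable}\,iii).
Take a solution with $u\ne0$. For almost every $\xi$, the function
$\hat x(\cdot,\xi)$ solves a regular finite-dimensional differential-algebraic
equation and has the component $e^{tP(\xi)}\hat u(0,\xi)$. Hence
$\det(P(\xi)\cE-\cA(\xi))$ vanishes on a set of positive measure, and thus on
$\C^2$.

Suppose that $s\cE-\cA$ were boundedly invertible on $L^2$ for some $s$. By a
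Neumann series, $s\cE-\cA(\xi)$ would then be invertible for all complex $\xi$
with sufficiently small imaginary part. This is impossible, since $P(\xi)=s$
for $\xi=(r,(s+1)/(ir))$ and every $r>0$.
\end{example}

The second example shows that the existence of a nonnegative storage function
in Theorem~\ref{thm:passive} does not extend to arbitrary quadratic supply
rates, although it does for ordinary differential equations \cite{WT}.

\begin{example}\label{ex:supply}
For $d=1$ and a scalar function $\ell$, consider the supply rate
\[
 \Sigma=|\ell_{tt}-\ell_{\zeta\zeta}-\ell|^2-\partial_t\psi,\qquad
 \psi=|\ell_t|^2-|\ell_{t\zeta}|^2-2|\ell|^2 .
\]
Its integral over $\{t<0\}$ is nonnegative for all $\ell\in C_c^\infty$.
Indeed, after Fourier transformation $\psi$ becomes
$(1-\xi^2)|\hat\ell_t|^2-2|\hat\ell|^2$, which is nonpositive for $|\xi|\ge1$.
For $|\xi|<1$ put $k=(1-\xi^2)^{1/2}$ and $v=\hat\ell_t-k\hat\ell$. Then
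\[
 \int_{-\infty}^0|\hat\ell_{tt}-k^2\hat\ell|^2dt
 =\int_{-\infty}^0|v_t+kv|^2dt\ge2k|v(0)|^2
 \ge k^2|\hat\ell_t(0)|^2-2|\hat\ell(0)|^2 .
\]

Now let $\ell=p(\partial_t,D)\lambda$ with $p\neq0$, and suppose that
$\partial_tS+\partial_\zeta F\le\Sigma$ for all smooth $\lambda$, with
Hermitian quadratic differential forms $S$ and $F$ in $\lambda$. We may assume
that $\lambda$ is scalar, by setting its other components to zero. We claim
that $S$ takes negative values.

The difference of the two sides is a nonnegative form in the derivatives of
$\lambda$, so it equals $|L(\partial_t,D)\lambda|^2$ for a polynomial column
$L$. Let $c=s^2+\xi^2-1$, and write $p=c^rp_0$ with $p_0$ not divisible by $c$.
Inserting plane waves gives $|L|^2=|c|^{2r+2}|p_0|^2$ for imaginary $s$ and
real $\xi$. The irreducible polynomial $c$ has a curve of zeros of this kind,
so by repeated division $c^{r+1}$ divides $L$. For
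$\lambda=e^{i\xi\zeta}\phi(t)$ we have
\[
 \partial_t(S+\psi)=|(cp)(\partial_t,\xi)\phi|^2-|L(\partial_t,\xi)\phi|^2 .
\]
As in \eqref{eq:kernel}, the derivative multiplies the two-variable symbol of
$S+\psi$ by $s+\bar\sigma$. So this symbol is divisible by $c(s,\xi)^{r+1}$,
and $S=-\psi$ whenever $c(\partial_t,\xi)^{r+1}\phi=0$. For generic
$\xi\in(-1,1)$, the operator $p(\partial_t,\xi)$ maps these functions $\phi$
onto the kernel of $c(\partial_t,\xi)$. We can thus arrange $\ell=0$ and
$|\ell_t|=1$ at $t=0$, and there $S=\xi^2-1<0$.
\end{example}

\section{Conclusion and possible extensions}

For linear PDEs with constant coefficients on $\R^d$, a first order dissipative
Hamiltonian representation exists exactly when the system is stable, and a
first order port-Hamiltonian representation exists exactly when it is passive.
For exponentially stable systems, a symmetric prolongation without closure
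relations exists exactly when the order is at most one.

Variable coefficients and boundary conditions are not covered. The balance laws
obtained here are pointwise and so define a boundary power on any smooth
domain, but we do not claim that every well-posed boundary condition is
dissipative for it. The proofs also give no useful bound on the number of
additional fields, and it would be of interest to determine the minimal number.

\section{Appendix on blow-ups and Hermitian forms}

Section~\ref{sec:hyp} relies on two classical theorems. The first is Hironaka's
principalization theorem, in the form of order reduction for the marked ideal
$(\mathcal J,1)$, see \cite[Theorem~3.69]{Kollar}.

\begin{theorem}\label{thm:hironaka}
Let $\mathcal J_0$ be a nonzero ideal sheaf on a smooth irreducible variety
$X_0$ over a field of characteristic zero. There is a finite sequence of
blow-ups $X_{l+1}\to X_l$ along smooth centres, which may have codimension one,
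with the following properties. The centre in $X_l$ lies in the zero set of
$\mathcal J_l$. The ideal $\mathcal J_{l+1}$ is the pullback of $\mathcal J_l$
divided once by the ideal of the exceptional divisor. The last of these ideals
is the unit ideal.
\end{theorem}

The second is due to Quillen \cite{Quillen}, and for matrices to Catlin and
D'Angelo \cite{CD}. We recall the Fock space proof. As before, $w^{[k]}$ is the
column of monomials of degree $k$.

\begin{theorem}\label{thm:quillen}
Let $\Phi(w)=\sum_{|\alpha|=|\beta|=k_0}\bar w^\alpha w^\beta\Phi_{\alpha\beta}$
be a positive definite $n\times n$ matrix for every $0\ne w\in\C^r$. Then for
all large $k$ there is a matrix $G>0$ with
$|w|^{2(k-k_0)}\Phi(w)=(w^{[k]}\otimes I)^*G(w^{[k]}\otimes I)$.
\end{theorem}
\begin{proof}
Equip the $\C^n$-valued polynomials in $z\in\C^r$ with the $L^2$ norm of the
Gaussian measure $\mu$, so that $\partial_j$ is adjoint to multiplication by
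$z_j$. On forms of degree $k$ consider
$T=\sum\Phi_{\alpha\beta}z^\alpha\partial^\beta$ and
$T'=\sum\Phi_{\alpha\beta}\partial^\beta z^\alpha$. For some $c>0$ we have
\[
 \langle T'f,f\rangle=\int f^*\Phi(\bar z)f\,d\mu
 \ge c\int|z|^{2k_0}|f|^2d\mu\ge ck^{k_0}\|f\|^2 .
\]
The commutation relations give $\|T-T'\|=O(k^{k_0-1})$. Hence $T>0$ for large
$k$. For $f=(\sum_jw_jz_j)^ka$ with $a\in\C^n$, the number
$\langle Tf,f\rangle$ is a fixed positive multiple of
$|w|^{2(k-k_0)}a^*\Phi(w)a$. In a suitably scaled monomial basis, $f$ has the
coordinates $w^{[k]}\otimes a$. So $G$ is a positive multiple of the matrix of
the form $\langle T\cdot,\cdot\rangle$ in this basis.
\end{proof}

\end{document}
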